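\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vv}{\mathrm v}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Restricted volumes of singular metrics\\ beyond K\"ahler currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

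\begin{document}
\maketitle

\begin{abstract}
Darvas and Xia identified the restricted volume of a singular metric along a submanifold $Y$ with the mass of its trace, provided that the curvature is a K\"ahler current. We allow $Y$ to be singular, and we replace this hypothesis by a numerical one: the trace has positive mass on every subvariety strictly containing $Y$. This is proved for $L^2$ sections when $Y$ has codimension at most four, and for $L^p$ sections, $p<2$, in every codimension. After a twist depending only on $Y\subseteq X$, neither hypothesis is needed.
\end{abstract}

\section{Introduction}

Let $X$ be a connected projective manifold of dimension $n$ with a K\"ahler form $\omega$. Let $(L,h)$ be a Hermitian line bundle with curvature form $\theta$, and fix $u\in\PSH(X,\theta)$. Subvarieties are always reduced, irreducible and of positive dimension. They may be singular.

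Let $Y$ be an $m$-dimensional subvariety with generic Lelong number $\nu(u,Y)=0$. For smooth $Y$, Darvas and Xia \cite{DX24} construct the trace $\Tr^\theta_Y(u)\in\PSH(Y,\theta|_Y)$, a substitute for $u|_Y$ that exists even when $u|_Y\equiv-\infty$. We denote its non-pluripolar mass by
\[
\mu_Y(u)=\int_Y\big(\theta|_Y+\ddc\Tr_Y^\theta(u)\big)^m .
\]
For singular $Y$ we compute this number on an embedded resolution. By Lemma~\ref{lem:vol}, the choice of resolution does not matter.

Given a line bundle $T$ on $X$ and $0<p\le2$, put
\[
V^p_k(Y,T)=\Big\{s|_Y:\ s\in H^0(X,L^k\otimes T),\ \int_X\big(|s|^2\ee^{-ku}\big)^{p/2}\omega^n<\infty\Big\}.
\]
For $p=2$ the condition says that $s$ lies in the multiplier ideal $\I(ku)$. We study the formulas
\begin{align}
\lim_{k\to\infty}\frac{m!}{k^m}\,h^0\big(Y,L^k\otimes T\otimes\I(ku)\OO_Y\big)&=\mu_Y(u),\label{eq:local}\\
\lim_{k\to\infty}\frac{m!}{k^m}\dim V_k^p(Y,T)&=\mu_Y(u).\label{eq:global}
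\end{align}
For $L$ big and $Y$ smooth, \cite[Theorem~1.1]{DX24} gives \eqref{eq:local}. It also gives \eqref{eq:global} for $p=2$ when $\theta_u=\theta+\ddc u$ is a K\"ahler current.

Formula \eqref{eq:global} does need a hypothesis, as is known from \cite{ELMNP,CT22}. For instance, let $X$ be the blow-up of a line in $\mathbb P^3$, let $L$ be the pull-back of $\OO(1)$, and let $u$ be bounded. If $Y$ is a curve mapping two-to-one onto the line, then $\mu_Y(u)=2$, while $\dim V_k^p(Y,\OO_X)=k+1$. Notice that $Y$ lies in the exceptional divisor, on which the trace has mass zero.

\paragraph{A numerical criterion.} Our main result shows that, in a wide range, such larger subvarieties of mass zero are the only obstruction.

\begin{theorem}[Theorems~\ref{thm:Lp} and~\ref{thm:L2}]\label{thm:A}
Suppose that $\nu(u,Y)=0$ and that
\begin{equation}\label{eq:N}
\mu_Z(u)>0\quad\text{for every subvariety $Z$ with }Y\subsetneq Z\subseteq X.
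\end{equation}
Then \eqref{eq:global} holds for every line bundle $T$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $p=2$ and $\operatorname{codim}Y\le4$;
\item $0<p<2$, with $Y$ of any codimension.
\end{enumerate}
\end{theorem}

Part (i) covers all $Y$ when $n\le5$. For a prime divisor $Y$, condition \eqref{eq:N} only asks that $\mu_X(u)>0$, which holds as soon as $\int_X\theta_u^n>0$. If $u$ has minimal or algebraic singularities and $\mu_Y(u)>0$, then \eqref{eq:N} is also necessary (Remark~\ref{rem:sharp}).

For $p=2$ and arbitrary codimension we have the following result. Taking $v=u$ gives back the case treated in \cite{DX24}. The relation $\preceq_\I$ is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Corollary~\ref{cor:kahler}]\label{thm:B}
Suppose that $\nu(u,Y)=0$. Suppose that for every subvariety $Z\supsetneq Y$ there is $v\preceq_\I u$ such that $\theta_v$ is a K\"ahler current and $\nu(v,Z)=0$. Then \eqref{eq:global} holds for $p=2$ and every $T$.
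\end{theorem}

All of these potentials $v$ are allowed to have positive Lelong number along $Y$ itself.

\paragraph{Arbitrary potentials.} With no strict positivity, and with $L$ only pseudoeffective, the following remains true.

\begin{theorem}[Theorems~\ref{thm:twist} and~\ref{thm:Lp}]\label{thm:C}
Suppose that $\nu(u,Y)=0$.
\begin{enumerate}[label=(\roman*)]
\item Formula \eqref{eq:local} holds for every $T$.
\item There is a line bundle $T_0$, depending only on $X$ and $Y$, such that \eqref{eq:global} holds for $p=2$ whenever $T\otimes T_0^{-1}$ is nef.
\item Let $0<p<2$. Either \eqref{eq:global} holds for every $T$, or there is a $T$ such that $V_k^p(Y,T)=0$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

\paragraph{Earlier work and method.} Traces along singular subvarieties, and the asymptotics of restricted multiplier ideals, are developed in Xia's book \cite[Chapter~8]{Xiabook}. See \cite{Xiabdiv} for applications to b-divisors. Parts (i) and (ii) of Theorem~\ref{thm:C} are modest extensions of that theory, and their proof adapts that of \cite[Theorem~1.4]{DX24}. For minimal singularities, (ii) is close to \cite[Theorem~1.3]{CT22}.

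For minimal singularities, Theorem~\ref{thm:A} amounts to the description of the augmented base locus due to Nakamaye \cite{Nak00} and Ein--Lazarsfeld--Musta\c t\u a--Nakamaye--Popa \cite{ELMNP}. Applied to the algebraic approximations of a general $u$, those results give constants that depend on the approximation, so one cannot simply pass to the limit.

We borrow from \cite{Nak00,ELMNP} the idea of constructing sections on an infinitesimal neighborhood of $Y$ and lifting them by a vanishing theorem. The new point is to construct them in the smaller ideal $\I(cku)$, $c>1$, at a cost that does not depend on the order of the neighborhood (Proposition~\ref{prop:thick}). H\"older's inequality then makes Nadel vanishing applicable, although $u$ is not algebraic. One step of our count is akin to the computation of volumes on nonreduced schemes in \cite{Nun}.

\paragraph{Further directions.} We have not been able to decide whether Theorem~\ref{thm:A}(i) holds in codimension five or more. The restriction enters only through Lemma~\ref{lem:local}.

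\section{Notations and preliminary results}\label{sec:prelim}

We put $\ddc=\frac{\mathrm i}{2\pi}\partial\bar\partial$ and normalize Lelong numbers by $\nu(\log|f|^2,Z)=\ord_Zf$. We take $\omega$ to be the curvature form of a very ample line bundle $A$, chosen so that $\omega\ge\pm\theta$ and $A\otimes K_X^{-1}$ is ample. For a nonzero coherent ideal $\fa$, we write $\log|\fa|^2=\log\sum|s_i|^2$, where the $s_i$ generate $\fa\otimes A^b$ for some $b$. For $c>1$, the conjugate exponent is denoted by $c'$.

For quasi-psh functions, $\varphi\preceq\psi$ means $\varphi\le\psi+C$. We write $\varphi\preceq_\I\psi$ if $\I(\lambda\varphi)\subseteq\I(\lambda\psi)$ for all $\lambda>0$. Equivalently, $\nu(\varphi,E)\ge\nu(\psi,E)$ for all prime divisors $E$ over $X$ \cite[Corollary~2.16]{DX22}. The envelope $P_\theta[u]_\I$ is the largest $\theta$-psh function $v\le0$ with $v\preceq_\I u$. It has the same multiplier ideals and Lelong numbers as $u$.

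In \cite{DX24} the class of $\theta$ is assumed big. This plays no role in the definition $\Tr_Y^\theta(u)=\lim_{\eps\to0}\Tr_Y^{\theta+\eps\omega}(u)$, nor in the properties of the trace quoted below. For $Y=X$ the trace is $P_\theta[u]_\I$ \cite[Example~3.6]{DX24}. In that case \cite[Theorem~1.1]{DX21} states that, for all $u$ and $T$,
\begin{equation}\label{eq:DX}
\lim_{k\to\infty}\frac{n!}{k^n}h^0\big(X,L^k\otimes T\otimes\I(ku)\big)=\mu_X(u)=\int_X\theta^n_{P_\theta[u]_\I}\ge\int_X\theta_u^n.
\end{equation}

\paragraph{Multiplier ideals.} We use the following standard facts about quasi-psh functions $\varphi,\psi$.
\begin{enumerate}[label=(M\arabic*)]
\item $\varphi\preceq\log|\I(\varphi)|^2$, and $\nu(\varphi,Z)-n\le\ord_Z\I(\varphi)\le\nu(\varphi,Z)$.
\item $\I(\varphi+\psi)\subseteq\I(\varphi)\,\I(\psi)$.
\item If $\varphi\in\PSH(X,b\omega)$ with $b\in\mathbb N$, then $A^{b+n+1}\otimes\I(\varphi)$ is globally generated.
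\item $\I(c\varphi)\cap\I(c'\psi)\subseteq\I(\varphi+\psi)$.
\item Let $\varphi\preceq\log|\fa|^2$. There is $C=C(\fa,p)$ such that, for $t\ge C$, every holomorphic germ $f$ with $|f|^2\ee^{-t\varphi}\in L^{p/2}_{\rm loc}$ satisfies $|f|=O(|\fa|^{t-C})$.
\end{enumerate}
For (M1)--(M3) see \cite{Dem12}. Fact (M4) is H\"older's inequality. For (M5), take a log resolution on which $\fa$ defines $\sum a_iE_i$ and the Jacobian defines $\sum k_iE_i$. Integrability then gives $\ord_{E_i}f>ta_i-2(k_i+1)/p$.

\paragraph{Quasi-equisingular approximations.} The index $j$ always runs through the powers of $2$, and $\fa_j=\I(ju)$. Demailly's approximations $u_j\in\PSH(X,\theta+\eps_j\omega)$, with $\eps_j\to0$, decrease to $u$ and have the singularity type of $j^{-1}\log|\fa_j|^2$. Given $\lambda'>\lambda>0$, we have $\I(\lambda'u_j)\subseteq\I(\lambda u)$ for large $j$ (see \cite[Theorem~2.2]{DX24}). The next lemma is implicit in \cite{DX21,DX24}.

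\begin{lemma}\label{lem:tail}
Suppose that $u=P_\theta[u]_\I$ and $\mu_X(u)>0$.
\begin{enumerate}[label=(\roman*)]
\item There is $v\le u$ such that $\theta_v$ is a K\"ahler current.
\item There are $\delta_j\to0$ and $\tau_j\in\PSH(X,\delta_j\omega)$ with $j^{-1}\log|\I(ju)|^2+\tau_j\preceq u$.
\end{enumerate}
With $\preceq_\I$ in place of $\preceq$, part (ii) holds for every quasi-psh function.
\end{lemma}

Note that the Lelong numbers of $\tau_j$ are $O(\delta_j)$.

\begin{proof}
We use \cite[Lemma~4.3]{DDNL}. Let $w\preceq w'$ be $\theta'$-psh with masses $0<M\le M'$, and let $(1-M/M')^{1/n}<\alpha<1$. That lemma provides $\chi\in\PSH(X,\theta')$ with $(1-\alpha)w'+\alpha\chi\le w$.

For (i), take $w=u$, and let $w'$ have minimal singularities. Put $v=(1-\alpha)v_0+\alpha\chi$, where $v_0\le w'$ is the potential of a K\"ahler current.

For (ii), take $\theta'=\theta+\eps_j\omega$, $w=u$ and $w'=u_j$. Both masses tend to $\int_X\theta_u^n$ by \cite[Theorem~2.5]{DX24}. So we can take $\alpha=\alpha_j\to0$ and $\tau_j=\alpha_j\chi$.

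For a general quasi-psh $\varphi$, apply (ii) to $P_{b\omega}[\varphi]_\I$ with $b$ large.
\end{proof}

\paragraph{The mass of the trace as a volume.} By an embedded resolution of $Z$ we mean a birational morphism $\pi\colon X'\to X$ of projective manifolds that is an isomorphism over the generic point of $Z$, and for which the strict transform $\tilde Z$ is smooth. We choose $(A',\omega')$ on $X'$ as we did on $X$. Since $A^a\otimes\pi_*(A'^{-1})$ is globally generated for large $a$, we can fix
\begin{equation}\label{eq:xi}
\xi\in H^0(X',\pi^*A^a\otimes A'^{-1})\quad\text{with }\xi|_{\tilde Z}\neq0\text{ and }|\xi|\le1.
\end{equation}

Let $Z$ be a $d$-dimensional subvariety with $\nu(u,Z)=0$. By (M1), $\fa_j\OO_Z\ne0$. Choose a resolution $\pi_j\colon Z_j\to Z$ with $\fa_j\OO_{Z_j}=\OO(-E_j)$. For $\alpha\in N^1(X)_{\mathbb R}$ and $c>0$, set
\[
\vv_j(\alpha,c)=\vol\Big(\pi_j^*\alpha-\frac cjE_j\Big),\qquad \vv_Z(\alpha,c)=\lim_{j\to\infty}\vv_j(\alpha,c).
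\]
The limit is decreasing by (M2). We will also use a standard consequence of the continuity of the volume. If $D_k$ are integral combinations of finitely many divisors on a projective $d$-fold, and $D_k/k\to D$ coefficientwise, then
\begin{equation}\label{eq:cont}
d!\,k^{-d}\,h^0(D_k)\longrightarrow\vol(D).
\end{equation}

\begin{lemma}\label{lem:vol}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The functions $\vv_j$ are locally Lipschitz, uniformly in $j$. Hence $\vv_Z$ is continuous.
\item Let $X'\to X$ be a birational morphism of projective manifolds that is an isomorphism over the generic point of $Z$. Then $\vv_Z(\alpha,c)$ is unchanged when $u$ and $\alpha$ are pulled back and $Z$ is replaced by its strict transform.
\item Let $Z$ be smooth, $c$ rational, and $\theta'\in\alpha$ a smooth form with $cu\in\PSH(X,\theta')$. Then $\vv_Z(\alpha,c)$ is the mass of $\Tr_Z^{\theta'}(cu)$.
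\end{enumerate}
In particular, $\mu_Z(u)=\vv_Z(L,1)$ for every $Z$ with $\nu(u,Z)=0$.
\end{lemma}

\begin{proof}
(i) For $\alpha$ and $t\ge0$ in bounded sets, and any effective $E$ on $Z_j$, we have
\[
0\le\vol\big(\pi_j^*(\alpha+tA)-E\big)-\vol(\pi_j^*\alpha-E)\le Ct,
\]
with $C$ independent of $j$ and $E$. To see this, assume that the data are rational and multiply them by a divisible $k$. Each of the $kt$ twists by $A$ raises $h^0$ by at most $h^0(H,\pi_j^*A^{bk})$, where $H\in|\pi_j^*A|$ is general and $b$ depends only on the bounded sets. The leading term of this number is $(bk)^{d-1}(A^d\cdot Z)/(d-1)!$. This gives the Lipschitz bound in $\alpha$, and homogeneity gives it in $c$.

(ii) Let primes refer to $X'$, and compare divisors on a common model of $Z$. Change of variables gives $\OO(-K_{X'/X})\,\fa_j\subseteq\fa_j'$. Thus $\vv'_j(\alpha+\frac cjK_{X'/X},c)\ge\vv_j(\alpha,c)$, and (i) yields one inequality. Conversely, (M1) and (M5) give $E'_l\ge(l/j-C_j)E_j$ for $l\gg j$. Let $l\to\infty$, and then $j\to\infty$.

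(iii) Take Demailly's approximations $u_j\in\PSH(X,\theta'/c+\eps_j\omega)$. Then $cu_j$ is a quasi-equisingular approximation of $cu$. By \cite[Lemma~3.11]{DX24}, the mass of the trace is the limit of the masses of $(\theta'+c\eps_j\omega+c\,\ddc u_j)|_Z$. On $Z_j$, this current is the sum of $\frac cj[E_j]$ and a positive current with bounded potentials. Its mass is therefore $\vv_j(\alpha+c\eps_jA,c)$, and we conclude by (i).
\end{proof}

\begin{lemma}\label{lem:upper}
If $\nu(u,Y)=0$, then for all $T$ and $p$ the upper limits of the sequences in \eqref{eq:local} and \eqref{eq:global} are at most $\mu_Y(u)$.
\end{lemma}

\begin{proof}
Fix $j$. By (M1) and (M5), both spaces embed in the space of sections of $\pi_j^*(L^k\otimes T)(-\lfloor k/j-C\rfloor E_j)$ on $Y_j$, with $C$ independent of $k$. By \eqref{eq:cont}, the upper limits are at most $\vv_j(L,1)$. Let $j\to\infty$.
\end{proof}

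Only lower bounds remain to be proved.

\section{Extension from infinitesimal neighborhoods}

\paragraph{Counting sections.} Let $Z\subsetneq X$ be a smooth subvariety of dimension $d$ and codimension $e$, with $\nu(u,Z)=0$. Let $\I_Z$ be its ideal and $\mathcal N$ its normal bundle. Let $W_r$ be the subscheme defined by $\I_Z^r$, and put
\[
\ell(r)=\sum_{l<r}\operatorname{rank}\Sym^l\mathcal N^*=\binom{r+e-1}{e}.
\]

\begin{proposition}\label{prop:thick}
Let $c\in(1,2]$ be rational. Let $b\ge0$ and $1\le i\le r$ be integers depending on $k$, with $b,r=o(k)$. Put
\[
S=H^0\big(W_r,L^k\otimes A^{-b}\otimes\I(cku)\OO_{W_r}\big),
\]
and let $S|_{W_i}$ be its image under restriction to $W_i$. Then, as $k\to\infty$,
\[
\frac{d!}{k^d}\dim S|_{W_i}\ge\ell(i)\,\vv_Z(L,c)-o(1)\,\ell(r).
\]
\end{proposition}

\begin{proof}
We may assume that $\vv_Z(L,c)>0$. Fix $j$ and put $q=\lfloor ck/j\rfloor$. By (M2),
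\[
\mathcal G:=\I(cku)\OO_{W_r}\ \subseteq\ \mathcal G':=\fa_j^q\OO_{W_r}.
\]
Let $S'=H^0(L^k\otimes A^{-b}\otimes\mathcal G')\supseteq S$. Fix $a$ such that $\I_Z\otimes A^a$ and $\mathcal N\otimes A^a$ are globally generated. On $Z$ we then have injections of sheaves
\begin{equation}\label{eq:normal}
(A^{-a})^{\oplus e}\hookrightarrow\mathcal N^*\hookrightarrow(A^a)^{\oplus e}.
\end{equation}

\emph{Step 1: $S$ has small codimension in $S'$.} Put $B=L^k\otimes A^{2k+ar}$. A general section of $A^{2k+ar+b}$ is a nonzerodivisor on $\mathcal G'/\mathcal G$. Multiplying by it, we get
\[
\dim S'/S\le h^0(B\otimes\mathcal G')-h^0(B\otimes\mathcal G).
\]

Filter $\mathcal G'$ by the order of vanishing along $Z$. Derivatives of order $l<r$ of elements of $\fa_j^q$ lie in $\fa_j^{q-r}$. Hence the $l$-th graded piece embeds in $\Sym^l\mathcal N^*\otimes\fa_j^{q-r}\OO_Z$. By \eqref{eq:normal} and \eqref{eq:cont},
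\begin{align*}
h^0(B\otimes\mathcal G')&\le\ell(r)\,h^0\big(Z_j,\pi_j^*(B\otimes A^{ar})(-(q-r)E_j)\big)\\
&=\ell(r)\big(\vv_j(L+2A,c)+o(1)\big)k^d/d!.
\end{align*}

Next, $\theta+2\omega+\ddc(cu)\ge\omega$. So the K\"ahler current case of \eqref{eq:global}, proved in \cite{DX24}, applies to $L\otimes A^2$ and $cu$. With Lemma~\ref{lem:vol}(iii), it gives a subspace
\[
U\subseteq H^0\big(X,L^k\otimes A^{2k}\otimes\I(cku)\big)
\]
of dimension $(\vv_Z(L+2A,c)+o(1))k^d/d!$ on which restriction to $Z$ is injective.

Choose $g_0,\dots,g_e\in H^0(X,A^a)$ such that $g_0|_Z\ne0$ and $g_1,\dots,g_e$ generate $\I_Z$ at a general point of $Z$. There are $\ell(r)$ monomials of degree $r$ in $g_0,\dots,g_e$ that are divisible by $g_0$. Their products with a basis of $U$ are linearly independent modulo $\I_Z^r$, as one sees from the terms of lowest order along $Z$. Thus $h^0(B\otimes\mathcal G)\ge\ell(r)\dim U$, and
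\begin{equation}\label{eq:step1}
\frac{d!}{k^d}\dim S'/S\le\ell(r)\big(\vv_j(L+2A,c)-\vv_Z(L+2A,c)+o(1)\big).
\end{equation}

\emph{Step 2: $S'|_{W_i}$ is large.} Fix $\eps>0$. Apply Fujita's approximation theorem \cite[Section~11.4]{Laz} to the big class $\pi_j^*L-(\tilde c/j)E_j$, where $\tilde c>c$ is rational and close to $c$. We obtain a resolution $\rho\colon\hat Z\to Z$ dominating $Z_j$, an integer $t\ge1$, and a divisor $G\ge(t\tilde c/j)E_j$ on $\hat Z$ such that
\[
H=t\rho^*L-G\ \text{ is ample},\qquad H^d\ge t^d\big(\vv_Z(L,c)-\eps\big).
\]
The divisor $-G$ is $\rho$-ample. After replacing $(t,G)$ by a multiple, the ideal $\mathfrak c=\rho_*\OO(-G)$ satisfies
\[
\rho_*\OO(-lG)=\mathfrak c^l,\qquad R^{>0}\rho_*\OO(-lG)=0\qquad(l\ge1).
\]
By the Brian\c con--Skoda theorem, we can also arrange that $\mathfrak c\subseteq\fa_j^{\lceil tc/j\rceil}\OO_Z$.

Let $\mathfrak d\subseteq\OO_X$ be the preimage of $\mathfrak c$. Put $M=\lceil k/t\rceil+r$ and $\mathcal H=\mathfrak d^M\OO_{W_r}$. Since $\mathfrak d\subseteq\fa_j^{\lceil tc/j\rceil}+\I_Z$, we have $\mathcal H\subseteq\mathcal G'$. In local product coordinates along $Z$, one sees that the graded pieces of $\mathcal H$ are exactly $\Sym^l\mathcal N^*\otimes\mathfrak c^{M-l}$, for $l<r$.

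After twisting by $L^k\otimes A^{-b}$, the $l$-th piece has the same cohomology as $\Sym^l\mathcal E\otimes\OO(D_l)$ on $\hat Z$, where
\[
\mathcal E=\rho^*(\mathcal N^*\otimes A^a),\qquad D_l=\rho^*\big(kL-(b+al)A\big)-(M-l)G.
\]
The bundle $\mathcal E$ is globally generated, and $D_l/k\to H/t$ uniformly in $l<r$. For large $k$, all the classes $D_l-K_{\hat Z}-\det\mathcal E$ are therefore ample. By the Griffiths vanishing theorem \cite[Section~7.3]{Laz}, every twisted piece has $H^1=0$.

Consequently, all sections of each piece lift to $L^k\otimes A^{-b}\otimes\mathcal H$. By \eqref{eq:normal}, the $l$-th piece has at least $\operatorname{rank}(\Sym^l\mathcal N^*)\,h^0(D_l)$ independent sections. Summing over $l<i$ gives
\begin{equation}\label{eq:step2}
\frac{d!}{k^d}\dim S'|_{W_i}\ge\ell(i)\big(\vv_Z(L,c)-\eps-o(1)\big).
\end{equation}

Finally, $\dim S|_{W_i}\ge\dim S'|_{W_i}-\dim S'/S$. The space $S$ depends on neither $j$ nor $\eps$, so \eqref{eq:step1} and \eqref{eq:step2} give the result on letting $j\to\infty$ and $\eps\to0$.
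\end{proof}

\paragraph{Lifting sections.} The factor $c>1$ is what allows these sections to be lifted to $X$.

\begin{lemma}\label{lem:lift}
Let $c>1$, $R\in\mathbb N$, $0\le t\le k$ and $\psi\in\PSH(X,t\theta-(R+1)\omega)$. Put $\Phi=(k-t)u+\psi$. Suppose that $g\in H^0(X,A^b)$ satisfies $g\,\I_Z^r\subseteq A^b\otimes\I(c'\psi)$. Then for every
\[
\zeta\in H^0\big(W_r,L^k\otimes A^{-R-b}\otimes\I(cku)\OO_{W_r}\big)
\]
there is $s\in H^0(X,L^k\otimes A^{-R})$ such that $s-gf\in\I(\Phi)$ for every local representative $f\in\I(cku)$ of $\zeta$. Away from $Z$, this includes $f=0$.
\end{lemma}

\begin{proof}
If $f_1,f_2$ are two local representatives, then by (M4)
\[
g(f_1-f_2)\in\I(cku)\cap\I(c'\psi)\subseteq\I(ku+\psi)\subseteq\I(\Phi).
\]
So the $gf$ glue to a global section of $L^k\otimes A^{-R}\otimes\OO_X/\I(\Phi)$. We have $k\theta+\ddc\Phi\ge(R+1)\omega$, and $A\otimes K_X^{-1}$ is ample. Nadel's theorem gives $H^1(X,L^k\otimes A^{-R}\otimes\I(\Phi))=0$, so this section lifts.
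\end{proof}

\paragraph{An extension theorem.} From now on $Z$ may be singular. In the next statement nothing is required of $\phi$ along $Z$ itself.

\begin{theorem}\label{thm:ext}
Let $Z\subsetneq X$ be a $d$-dimensional subvariety with $\nu(u,Z)=0$. Let $T$ be a line bundle and $\eps>0$. There are $N,\eta>0$ with the following property.

Suppose that $\phi\in\PSH(X,t\theta-\omega)$ for some $t\ge0$, and that $\nu(\phi,Z')<\eta$ for all subvarieties $Z'\supsetneq Z$. Then for large $k$, the sections $s\in H^0(X,L^k\otimes T)$ with
\begin{equation}\label{eq:int}
\int_X\frac{|s|^2\ee^{-ku}}{1+\ee^{N(\phi-tu)}}\,\omega^n<\infty
\end{equation}
restrict on $Z$ to a space of dimension at least $(\mu_Z(u)-\eps)k^d/d!$.
\end{theorem}

\begin{proof}
First let $Z$ be smooth. For large $R$, the bundle $T\otimes A^R$ has a section that does not vanish identically on $Z$. So we may assume that $T=A^{-R}$. By Lemma~\ref{lem:vol}, there is a rational $c\in(1,2]$ with $\vv_Z(L,c)>\mu_Z(u)-\eps$. Choose $a_0$ such that $\psi_Z=(n+1)\log|\I_Z|^2$ is $a_0\omega$-psh, and put
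\[
N=R+1+a_0,\qquad\eta=\frac1{c'N}.
\]

Given $\phi$, let $\psi=N\phi+\psi_Z\in\PSH(X,Nt\theta-(R+1)\omega)$. For $Z'\supsetneq Z$ we have $\nu(c'\psi,Z')<1$. By (M1), the zero set of $\I(c'\psi)$ contains no such $Z'$. Hence $\I(c'\psi)$ contains a power $\I_Z^r$ at the generic point of $Z$. This gives $b$ and $g$ as in Lemma~\ref{lem:lift}, with $g|_Z\neq0$. None of $r,b,g$ depends on $k$.

By Proposition~\ref{prop:thick} with $i=1$, the sections $\zeta$ of Lemma~\ref{lem:lift} restrict on $Z$ to a space of dimension at least $(\mu_Z(u)-\eps)k^d/d!$ for large $k$. Here
\[
\Phi=ku+N(\phi-tu)+\psi_Z,
\]
so $\I(\Phi)\subseteq\I_Z$ by (M1). The lift $s$ of $\zeta$ therefore satisfies $s|_Z=(g\zeta)|_Z$. Locally $s\in\I(ku)+\I(\Phi)$, which gives \eqref{eq:int}.

For singular $Z$, take an embedded resolution and $\xi$ as in \eqref{eq:xi}. Let $N',\eta'$ be the constants for $\tilde Z$, $\pi^*u$ and $\pi^*T$. Put $N=aN'$ and $\eta=\eta'/a$. The function
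\[
\phi'=a\pi^*\phi+\log|\xi|^2\in\PSH(X',at\,\pi^*\theta-\omega')
\]
has Lelong number less than $\eta'$ along all subvarieties strictly containing $\tilde Z$. Moreover $\phi'-at\,\pi^*u\le a\,\pi^*(\phi-tu)$ and $\pi^*\omega^n\le C\omega'^n$. So the sections obtained on $X'$ descend to sections satisfying \eqref{eq:int}.
\end{proof}

\section{Applications to restricted volumes}

Throughout this section, $Y$ is an $m$-dimensional subvariety with $\nu(u,Y)=0$. Then $\nu(u,Z)=0$ for all $Z\supseteq Y$.

\begin{theorem}\label{thm:twist}
There is $T_0=T_0(X,Y)$ such that \eqref{eq:global} holds for $p=2$ whenever $T\otimes T_0^{-1}$ is nef. Formula \eqref{eq:local} holds for every $T$.
\end{theorem}

\begin{proof}
First let $Y$ be smooth. By \cite[Theorem~1.4]{His12}, there is an integer $N_0$, depending only on $(X,Y,\omega)$, with the following property. For any line bundle with a singular metric of curvature at least $(N_0-2)\omega$, the $L^2$ sections on $Y$ extend to $L^2$ sections on $X$. Put $T_0=A^{N_0}$. If $T\otimes T_0^{-1}$ is nef, then $T$ has a smooth metric of curvature at least $(N_0-1)\omega$.

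Let $w=\Tr_Y^\theta(u)$, so that $w\preceq u_j|_Y$ for all $j$. Take $s\in H^0(Y,L^k\otimes T\otimes\I(kw))$. By strong openness \cite{GZ15}, $s$ lies in $\I(k'w)\subseteq\I(k'u_j|_Y)$ for all real $k'>k$ close to $k$. Choosing first $k'$ and then $j$, we can arrange that
\[
k\theta+k'\ddc u_j\ge-\omega,\qquad\I(k'u_j)\subseteq\I(ku).
\]
Extending $s$ with the weight $k'u_j$ shows that $s\in V_k^2(Y,T)$. The lower bound in \eqref{eq:global} now follows from \eqref{eq:DX}, applied to $w$ on $Y$.

For singular $Y$, take an embedded resolution, its constant $N_0$, and $\xi$ as in \eqref{eq:xi}. Put $T_0=A^{aN_0}$. Apply the smooth case to $\pi^*(T\otimes T_0^{-1})\otimes A'^{N_0}$, multiply the sections by $\xi^{N_0}$, and descend them to $X$.

Now let $T$ be arbitrary. For large $b$, we have just obtained the lower bound in \eqref{eq:local} for $T\otimes A^b$. Choose a very general $H\in|A^b|$. It contains neither $Y$ nor any associated point of the sheaves $\OO_Y/\I(ku)\OO_Y$. So the restriction map
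\[
H^0\big(Y,L^k\otimes T\otimes A^b\otimes\I(ku)\OO_Y\big)\longrightarrow H^0(H\cap Y,L^k\otimes T\otimes A^b)
\]
has kernel isomorphic to $H^0(Y,L^k\otimes T\otimes\I(ku)\OO_Y)$. Its target has dimension $O(k^{m-1})$, which proves \eqref{eq:local}.
\end{proof}

\paragraph{Auxiliary weights.} For $0<q\le\infty$, let $\WW_q$ be the set of pairs $(t,\phi)$ with
\[
t\ge0,\qquad\phi\in\PSH(X,t\theta-\omega),\qquad\ee^{\phi-tu}\in L^q(X).
\]
For $q=\infty$ the last condition means $\phi\preceq tu$. Define
\[
\sigma_q(Z)=\inf\{\nu(\phi,Z):(t,\phi)\in\WW_q\}\in[0,\infty].
\]
Finitely many pairs $(t_i,\phi_i)\in\WW_q$ can be combined into the pair
\begin{equation}\label{eq:max}
t=\max_it_i,\qquad\phi=\max_i\big(\phi_i+(t-t_i)u\big).
\end{equation}
This pair lies in $\WW_q$ and satisfies $\max_i\phi_i+tu\preceq\phi$. If $\nu(u,Z)=0$, then $\nu(\phi,Z)=\min_i\nu(\phi_i,Z)$.

\begin{proposition}\label{prop:sigma}
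\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\sigma_\infty(Z)=0$ for all $Z\supsetneq Y$, then \eqref{eq:global} holds for $p=2$ and all $T$.
\item If $\sigma_q(Z)=0$ for all $Z\supsetneq Y$ and all $q<\infty$, then \eqref{eq:global} holds for all $p<2$ and all $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:DX} we may assume that $Y\ne X$. Fix $T$ and $\eps$, and take $N,\eta$ from Theorem~\ref{thm:ext} applied to $Y$. Define $q\in(0,\infty]$ by $2/p=1+N/q$. Since $\sigma_q(X)=0$, the set $\WW_q$ is not empty.

For $(t,\phi)\in\WW_q$, let $B(\phi)$ be the union of the subvarieties $Z\supsetneq Y$ with $\nu(\phi,Z)\ge\eta$. By Siu's semicontinuity theorem, this is an algebraic set. Choose $(t,\phi)$ with $B(\phi)$ minimal. Suppose that $B(\phi)$ has a component $Z$. Since $\sigma_q(Z)=0$, we can use \eqref{eq:max} to make the Lelong number along $Z$ smaller than $\eta$. This shrinks $B(\phi)$, a contradiction.

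Thus $B(\phi)=\varnothing$, and Theorem~\ref{thm:ext} applies. Since $1+\ee^{N(\phi-tu)}\in L^{q/N}$, H\"older's inequality and \eqref{eq:int} give $|s|^2\ee^{-ku}\in L^{p/2}$. As $\eps$ is arbitrary, Lemma~\ref{lem:upper} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:kahler}
Under the hypotheses of Theorem~\ref{thm:B}, formula \eqref{eq:global} holds for $p=2$ and all $T$.
\end{corollary}

\begin{proof}
Replacing $u$ by $P_\theta[u]_\I$ changes neither side of \eqref{eq:global}. After this, $v\preceq_\I u$ implies $v\preceq u$. If $\theta_v\ge\delta\omega$, then $(1/\delta,v/\delta)\in\WW_\infty$. So $\sigma_\infty(Z)=0$ for all $Z\supsetneq Y$.
\end{proof}

\paragraph{The case $p<2$.} Here the sections obtained for one subvariety serve as weights for the smaller ones.

\begin{theorem}\label{thm:Lp}
Let $0<p<2$. Formula \eqref{eq:global} holds for every $T$ under either of the following hypotheses:
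\begin{enumerate}[label=(\alph*)]
\item for every $R\ge1$ there is $k\ge1$ with $V_k^p(Y,A^{-R})\ne0$;
\item condition \eqref{eq:N} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Let $s$ be a section on $X$ giving a nonzero element of $V_k^p(Y,A^{-R})$. Then
\[
\big(k/R,\ R^{-1}\log|s|^2\big)\in\WW_{Rp/2},
\]
and this weight has Lelong number zero along every $Z\supseteq Y$. Since $R$ is arbitrary, $\sigma_q(Z)=0$ for all $q<\infty$ and all $Z\supseteq Y$. Proposition~\ref{prop:sigma}(ii) applies.

For (b) we use induction on the codimension of $Y$. Every $Z\supsetneq Y$ satisfies (b) as well, so \eqref{eq:global} holds for $Z$ and all $T$. Since $\mu_Z(u)>0$, it follows that $Z$ satisfies (a). By the previous paragraph, $\sigma_q(Z)=0$ for all $q<\infty$. Proposition~\ref{prop:sigma}(ii) applies again.
\end{proof}

\paragraph{The case $p=2$.} We now need weights with $\phi\preceq tu$, and $L^2$ sections do not directly provide them. Lemma~\ref{lem:tail}(ii) corrects this at a cost $o(k)\,\omega$ in curvature. To absorb that cost, we must let $R$ grow with $k$ in Lemma~\ref{lem:lift}. The next lemma controls $g$ and $r$ in this situation.

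\begin{lemma}\label{lem:local}
Let $Z$ be a subvariety of codimension $e\in\{1,2,3\}$. Let $\mathcal C$ be a nonempty family of quasi-psh functions such that $\inf_{\phi\in\mathcal C}\nu(\phi,Z')=0$ for all $Z'\supsetneq Z$. For every $\eps>0$ there are finitely many $\phi_i\in\mathcal C$, an integer $\gamma\ge1$, and a quasi-psh $\tau$ with
\[
\nu(\tau,Z)<\eps,\qquad\tau+\gamma\log|\I_Z|^2\preceq_\I\max_i\phi_i.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal C$ is stable under finite maxima. Let $(\OO,\mathfrak m)$ be the algebraic local ring of $X$ at the generic point of $Z$. It is regular of dimension $e$. For $\kappa=1,\dots,e$ in turn, we construct $\phi\in\mathcal C$, a quasi-psh $\tau$, and a coherent ideal $\mathfrak b$ such that
\begin{equation}\label{eq:ind}
\nu(\tau,Z)<\eps,\qquad\tau+\log|\mathfrak b|^2\preceq_\I\phi,\qquad\operatorname{ht}(\mathfrak b\OO)\ge\kappa.
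\end{equation}
The unit ideal has infinite height by convention.

The case $\kappa=e$ proves the lemma. Indeed, then $\mathfrak b\supseteq\mathfrak g\,\I_Z^\gamma$ for some $\gamma\ge1$ and some ideal $\mathfrak g$ with $\ord_Z\mathfrak g=0$, and we add $\log|\mathfrak g|^2$ to $\tau$. The case $\kappa=1$ follows from Lemma~\ref{lem:tail}, with $\mathfrak b=\I(j\phi)$ for large $j$.

Assume \eqref{eq:ind} for some $\kappa<e$. Let $\mathfrak p_i$ be the finitely many primes of height $\kappa$ in $\OO$ that contain $\mathfrak b\OO$, and let $Z^{(i)}\supsetneq Z$ be the corresponding subvarieties. Choose $\beta$ with $\mathfrak b\OO_{\mathfrak p_i}\supseteq\mathfrak p_i^\beta\OO_{\mathfrak p_i}$ for all $i$. Given $\eta>0$, enlarge $\phi$ within $\mathcal C$ so that $\nu(\phi,Z^{(i)})\le\eta$ for all $i$. This preserves \eqref{eq:ind}.

Let $\tau_j$ be given by Lemma~\ref{lem:tail} for this $\phi$, and put $\mathfrak e=\mathfrak b^j+\I(j\phi)$. Comparing Lelong numbers along divisors over $X$, we get
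\begin{equation}\label{eq:e}
\tau+\tau_j+j^{-1}\log|\mathfrak e|^2\preceq_\I\phi.
\end{equation}
Let $\mathfrak q=\bigcap_i(\mathfrak e\OO_{\mathfrak p_i}\cap\OO)$. We claim that
\begin{equation}\label{eq:ord}
\ord_Z\mathfrak q\le C\eta^{1/\kappa}j,
\end{equation}
where $C$ depends only on $\mathfrak b$ and $Z$. We may assume that $\mathfrak q\ne\OO$. By (M1), each $\mathfrak e\OO_{\mathfrak p_i}$ contains an element of order at most $\eta j$.

If $\kappa=1$, the $\mathfrak p_i$ are principal, and $\mathfrak q=\prod\mathfrak p_i^{n_i}$ with $n_i\le\eta j$. This gives \eqref{eq:ord}.

Otherwise $\kappa=2$ and $e=3$. The ring $\OO_{\mathfrak p_i}$ is regular of dimension two, and $\mathfrak e\OO_{\mathfrak p_i}$ also contains $\mathfrak p_i^{\beta j}$. So the colength of $\mathfrak e\OO_{\mathfrak p_i}$ is at most $\eta\beta j^2$. By the associativity formula, the one-dimensional Cohen--Macaulay ring $\OO/\mathfrak q$ has multiplicity $e_0\le C'\eta j^2$. Let $\bar{\mathfrak m}$ be its maximal ideal, and let $x\in\bar{\mathfrak m}$ be general. For all $l\ge0$,
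\[
\operatorname{length}(\bar{\mathfrak m}^l/\bar{\mathfrak m}^{l+1})\le\operatorname{length}(\bar{\mathfrak m}^l/x\bar{\mathfrak m}^l)=e_0.
\]
For $l=\ord_Z\mathfrak q-1$, the left-hand side equals $\binom{l+2}2$. Hence $(\ord_Z\mathfrak q)^2\le2e_0$, proving \eqref{eq:ord}.

Choose a coherent ideal $\mathfrak f$ on $X$ with $\mathfrak f\OO=\mathfrak q$, and put
\[
\mathfrak b'=(\mathfrak e:\mathfrak f),\qquad\tau'=\tau+\tau_j+j^{-1}\log|\mathfrak f|^2.
\]
The ideal $\mathfrak b'\OO$ contains $\mathfrak b^j\OO$ and lies in no $\mathfrak p_i$, so its height is at least $\kappa+1$. Since $\mathfrak f\mathfrak b'\subseteq\mathfrak e$, we get $\tau'+\log|\mathfrak b'|^2\preceq_\I\phi$ from \eqref{eq:e}. By \eqref{eq:ord}, we have $\nu(\tau',Z)<\eps$ if we take first $\eta$ small and then $j$ large.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $u=P_\theta[u]_\I$. Let $Z$ be a subvariety of codimension at most $3$ with $\nu(u,Z)=0$. If $\mu_{Z'}(u)>0$ for all $Z'\supseteq Z$, then $\sigma_\infty(Z)=0$.
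\end{proposition}

\begin{proof}
We use induction on the codimension. The case $Z=X$ is Lemma~\ref{lem:tail}(i).

We may assume that $Z$ is smooth. Indeed, the hypotheses pass to an embedded resolution, by Lemma~\ref{lem:vol}(ii) and the description of $\preceq_\I$ by Lelong numbers. Choose $\delta>0$ with $\omega'\ge\delta\pi^*\omega$. If $(t,\phi')$ belongs to $\WW_\infty$ on $X'$, then $(t/\delta,\phi'/\delta)$ descends to an element of $\WW_\infty$ on $X$.

Suppose that $\sigma=\sigma_\infty(Z)>0$. This number is finite because $\WW_\infty\neq\varnothing$. Fix a rational $c\in(1,2]$ with $\vv_Z(L,c)>0$, and then $\eps\in(0,1)$ with $(c'+1)\eps<\sigma$. By the induction hypothesis, Lemma~\ref{lem:local} applies to the weights occurring in $\WW_\infty$. Combine the resulting $\phi_i$ by \eqref{eq:max}, and add $tu$ to $\tau$. We obtain $(t,\phi)\in\WW_\infty$ with
\begin{equation}\label{eq:tame}
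\tau+\gamma\log|\I_Z|^2\preceq_\I\phi,\qquad\nu(\tau,Z)<\eps.
\end{equation}

Let $k\to\infty$ through powers of $2$, and let $\delta_k,\tau_k$ be given by Lemma~\ref{lem:tail}(ii) for $u$. Choose integers $R=R_k\to\infty$ with $R=o(k)$ and $k\delta_k=o(R)$. Put
\[
\psi=(R+1)\phi,\qquad\lambda=c'(R+1),\qquad r=\lceil\lambda\gamma\rceil,\qquad i=\lceil\eps R\rceil\le r.
\]
By (M1) and (M3), there is $g\in H^0(X,A^b\otimes\I(\lambda\tau))$ with $b=O(R)$ and $\ord_Zg\le\lambda\eps$. By \eqref{eq:tame}, we have $g\,\I_Z^r\subseteq A^b\otimes\I(c'\psi)$.

The ratio $\ell(i)/\ell(r)$ stays bounded away from zero. So for large $k$, Proposition~\ref{prop:thick} provides a section $\zeta$ as in Lemma~\ref{lem:lift} with $\zeta|_{W_i}\ne0$. A local representative $f$ of $\zeta$ then satisfies
\[
\ord_Z(gf)\le(c'+1)\eps(R+1).
\]

Since $(R+1)t\le k$ for large $k$, Lemma~\ref{lem:lift} gives $s\in H^0(X,L^k\otimes A^{-R})$ with
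\[
s-gf\in\I(\Phi),\qquad\Phi=ku+(R+1)(\phi-tu)\preceq ku.
\]
In particular, $s$ lies in $\I(ku)$. By (M1) and the definition of $\sigma$,
\[
\ord_Z\I(\Phi)\ge(R+1)\sigma-n>\ord_Z(gf)
\]
for large $k$. Therefore $\ord_Zs=\ord_Z(gf)$.

Put $R'=R-k\delta_k$ and $\phi'=(\log|s|^2+k\tau_k)/R'$. Then $\phi'\in\PSH(X,(k/R')\theta-\omega)$, and
\[
R'\phi'\preceq\log|\I(ku)|^2+k\tau_k\preceq ku.
\]
So $(k/R',\phi')\in\WW_\infty$. But $\nu(\phi',Z)\le(c'+1)\eps+o(1)<\sigma$ for large $k$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:L2}
If $\operatorname{codim}Y\le4$ and \eqref{eq:N} holds, then \eqref{eq:global} holds for $p=2$ and every $T$.
\end{theorem}

\begin{proof}
Replace $u$ by $P_\theta[u]_\I$. Every $Z\supsetneq Y$ satisfies the hypotheses of Proposition~\ref{prop:vanish}, so $\sigma_\infty(Z)=0$. Now apply Proposition~\ref{prop:sigma}(i).
\end{proof}

\begin{remark}\label{rem:sharp}
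Suppose that $u$ has minimal singularities, or algebraic ones, meaning that $u=\gamma\log|\fa|^2+O(1)$ with $\gamma>0$. If $\mu_Y(u)>0$ and \eqref{eq:global} holds for some $p$ and all $T$, then \eqref{eq:N} holds.

Indeed, for every $R$ and all large $k$ there is a section $s$ giving a nonzero element of $V_k^p(Y,A^{-R})$. It satisfies $\log|s|^2\preceq(k-C)u$, with $C\ge0$ independent of $R$ and $k$. In the first case one can take $C=0$, and in the second this is (M5). For $R>C$, the function $v=(\log|s|^2+Cu)/k$ satisfies $v\preceq u$ and $\nu(v,Y)=0$. Moreover $\theta_v\ge\delta\omega$, where $\delta=(R-C)/k$.

Let $Z\supseteq Y$ have dimension $d$. By Demailly's approximation, the classes $\pi_j^*(L-(\delta-\eps_j)A)-E_j/j$ formed with $v$ are nef for some $\eps_j\to0$. Hence $\mu_Z(u)\ge\mu_Z(v)\ge\delta^d(A^d\cdot Z)>0$.
\end{remark}

\end{document}
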